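\documentclass{amsart}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\kbar}{\overline{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof that del Pezzo surfaces of degree two over finite fields are unirational, a theorem due to Salgado, Testa, and V\'arilly-Alvarado and to Festi and van Luijk. The proof does not use the Galois action on the Picard lattice or a computer, and no small field or individual surface needs separate treatment. Its new ingredient is a formula that produces a rational curve from a rational point and a rational bitangent of the branch curve.
\end{abstract}

\title[A short proof of unirationality in degree two]{A short proof of the unirationality of del Pezzo surfaces of degree two over finite fields}
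\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a \textit{del Pezzo surface} over a field $k$, that is, a smooth, projective, geometrically integral surface with $-K_X$ ample. Its \textit{degree} is the integer $K_X^2$. The surface becomes rational over an algebraic closure $\kbar$, and one asks whether it is \textit{unirational} over $k$, meaning that some projective space dominates it by a rational map defined over $k$. This note gives a new proof of the following result.

\begin{theorem}[\cite{STVA14, FvL16}]\label{T:main}
If $k$ is a finite field and $X$ is a del Pezzo surface of degree $2$ over $k$, then $X$ is unirational over $k$.
\end{theorem}

In degree at least $3$, one rational point suffices for unirationality over any field; see \cite{Man86, Kol02, Pie12}. In degree $2$, the anticanonical map is a double cover $\pi\colon X\to\PP^2$, with ramification curve $R$ and branch curve $B$. Manin \cite[Theorem 29.4]{Man86} obtained unirationality from a sufficiently general rational point. Salgado, Testa, and V\'arilly-Alvarado showed that it is enough for the point to lie outside $R$ and on at most three exceptional curves \cite[Corollary 18]{STVA14}. They combined this with point counts, an analysis of the Galois action through the Weyl group $W(E_7)$, and further arguments for small fields, and so proved Theorem~\ref{T:main} with three possible exceptions. Festi and van Luijk \cite{FvL16} completed the proof by finding an explicit rational curve on each of the three.

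More recently, outside characteristic $2$, Gao \cite{Gao26} has treated points on four exceptional curves, and Shramov \cite{Shr26} has treated points of $B$ that are neither hyperflexes nor fixed by an involution. For finite fields both papers quote Theorem~\ref{T:main}.

We say that $X$ \textit{contains a rational curve} if there is a nonconstant morphism $\PP^1\to X$ defined over $k$. Our second main theorem takes the place of the point counts and of the three explicit curves.

\begin{theorem}\label{T:bitangent}
Let $X$ be a del Pezzo surface of degree $2$ over a finite field $k$ of odd characteristic. Suppose that $B$ has a $k$-point $Q$ and a bitangent that is defined over $k$ and does not pass through $Q$. Then $X$ contains a rational curve.
\end{theorem}

This comes down to the multiplicativity of the norm of a quadratic extension. It is useful because a line over $k$ that is not a bitangent always has a rational point above it, so a surface with few rational points has many rational bitangents.

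Section~\ref{S:basic} lists the standard facts that we quote; everything else is proved here. In Section~\ref{S:first} we deduce Theorem~\ref{T:main} from Theorem~\ref{T:bitangent}, and in Section~\ref{S:second}, which depends only on Section~\ref{S:basic}, we prove Theorem~\ref{T:bitangent}.

Several ideas are borrowed. Lemma~\ref{L:curve}, which passes from a rational curve to unirationality, is a case of \cite[Theorem 17]{STVA14}, and our proof is a condensed form of the argument of Manin and of that paper. The singular anticanonical curves in Lemma~\ref{L:normal}(1) are the \textit{spines} of \cite{STVA14}. Lemma~\ref{L:normal}(2) is a version of the description of Manin's curve in \cite[Section 4]{FvL14}. The auxiliary surface in Lemma~\ref{L:outside} is Gao's double cover \cite{Gao26}, written in coordinates. Gao twists it so that it has a general rational point, for which he uses an infinite field; we twist it so that its branch curve has rational points.

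\section{Del Pezzo surfaces of degree two}\label{S:basic}

Let $X$ be a del Pezzo surface of degree $2$ over a field $k$. For the facts in the next two paragraphs, see \cite[Theorem III.3.5]{Kol96}, \cite[Chapter IV]{Man86}, and \cite[Section 2, up to Lemma 4]{STVA14}.

The surface $X$ is given in $\PP(1,1,1,2)$ by an equation
\[
w^2+fw=g,
\]
where $f,g\in k[x,y,z]$ are forms of degrees $2$ and $4$. The finite morphism $\pi$ forgets $w$. It is \'etale outside the curve $R$ given by $2w+f=0$, and it maps $R$ bijectively onto $B=\pi(R)$. In characteristic $2$ we have $f\neq0$, and $B$ is the zero set of $f$. In other characteristics $B$ is the smooth quartic $f^2+4g=0$, we may take $f=0$, and every smooth quartic $g$ defines a del Pezzo surface $w^2=g$ of degree $2$.

For a line $L\subset\PP^2$, set $C_L=\pi^{-1}(L)$. This is a geometrically connected curve of arithmetic genus $1$, smooth outside $R$. It is geometrically integral unless $L$ is one of $28$ lines over $\kbar$, called the \textit{bitangents}. For a bitangent $L$, the curve $C_L$ is reduced and has two geometric components, each mapping isomorphically to $L$. Outside characteristic $2$, the bitangents are the lines on which $f^2+4g$ is a square over $\kbar$, so each meets $B$ in at most two points.

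If $k$ is finite, then $X(k)\neq\emptyset$ by \cite[Corollary 27.1.1]{Man86}. Moreover, by the Hasse--Weil bound, a smooth, projective, geometrically integral curve of genus $0$ or $1$ over $k$ has a $k$-point; in genus $0$ it is therefore isomorphic to $\PP^1$.

From now on, $f_i$ and $g_i$ denote forms of degree $i$ in $y$ and $z$.

\begin{lemma}\label{L:normal}
Let $k$ be any field and let $P\in X(k)$.
\begin{enumerate}
\item If $P\in R$, then there is exactly one line $L$ over $\kbar$ such that $C_L$ is singular at $P$. This line, denoted $T_P$, is defined over $k$. Outside characteristic $2$ it is the tangent to $B$ at $\pi(P)$.
\item If $P\notin R$, then there are coordinates in which $P=(1:0:0:0)$ and $X$ is given by
\begin{equation}\label{E:normal}
w^2+(x^2+xf_1+f_2)w=xg_3+g_4.
\end{equation}
If a linear form $l$ over $\kbar$ divides both $g_3$ and $g_4$, then $l=0$ is a bitangent through $\pi(P)$, and $l^2$ does not divide both.
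\end{enumerate}
\end{lemma}

\begin{proof}
Move $P$ to $(1:0:0:0)$, so that $f=x^2f_0+xf_1+f_2$ and $g=x^3g_1+x^2g_2+xg_3+g_4$. If $P\in R$, then $f_0=0$. As $X$ is smooth at $P$, we have $g_1\ne0$, and the line in (1) is $g_1=0$.

If $P\notin R$, scale $w$ so that $f_0=1$. Replacing $w$ by $w+xg_1$ removes $g_1$, and then replacing $w$ by $w+g_2$, for the new $g_2$, removes $g_2$. Above $l=0$ the equation becomes $w(w+f)=0$, so this line is a bitangent. If $l^2$ divided $g_3$ and $g_4$, then $X$ would be singular where $w=f=l=0$.
\end{proof}

\begin{lemma}\label{L:lines}
Suppose that $k$ is finite and that $X$ contains no rational curve. Let $L$ be a line over $k$ with $C_L$ singular. Then $L$ is a bitangent, the two components of $C_L$ are conjugate, and $C_L(k)\subset R$.
\end{lemma}

\begin{proof}
If $C_L$ were geometrically integral, its normalisation would have genus $0$ and so be isomorphic to $\PP^1$. Hence $L$ is a bitangent. A component of $C_L$ defined over $k$ would be isomorphic to $L$, so the components are conjugate. A $k$-point of $C_L$ then lies on both, so it is singular on $C_L$ and belongs to $R$.
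\end{proof}

\section{Proof of the first main theorem}\label{S:first}

In this section $X$ is a del Pezzo surface of degree $2$ over a finite field $k$.

\begin{lemma}\label{L:curve}
If $X$ contains a rational curve, then $X$ is unirational.
\end{lemma}

\begin{proof}
The curve gives a point $P$ of $X$ over $K=k(s)$ such that neither $P$ nor $\pi(P)$ is defined over $\kbar$. It suffices to find a curve $\Gamma\subset X_K$ that is birational to $\PP^1_K$ and singular at $P$. Indeed, a parametrisation of $\Gamma$ is a rational map $\A^2\dashrightarrow X$ over $k$. If it were not dominant, the closure of its image would be a geometrically integral curve $Z$ over $k$ with $Z_K=\Gamma$, and all singular points of $\Gamma$ would be defined over $\kbar$.

Suppose that $P\notin R$. Write $X_K$ as in \eqref{E:normal} and set $e=\gcd(g_3,g_4)$. Two bitangents meet in a point over $\kbar$, so at most one passes through $\pi(P)$. By Lemma~\ref{L:normal}(2) we get $\deg e\le1$, and in particular $g_3\neq0$. Let $\Gamma$ be the curve $w=(xg_3+g_4)/e=0$. It is parametrised by $x=-g_4/g_3$ and has multiplicity $3-\deg e\ge2$ at $P$.

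Suppose that $P\in R$. A smooth quartic admits no nonconstant map from $\PP^1$, so the characteristic is $2$. Let $\Gamma=\pi^{-1}(T_P)$, which is singular at $P$. The line $T_P$ is not a bitangent, since the singular points of the curve above a bitangent are defined over $\kbar$. So $\Gamma$ is geometrically integral, and over the perfect closure of $K$ its normalisation is a smooth conic. A conic over a perfect field of characteristic $2$ has a point: the polar form of its equation is alternating, so it vanishes on a two-dimensional subspace, and there the equation is the square of a linear form. Thus $\Gamma$ is birational to $\PP^1$ over $k(s^{1/2^n})$ for some $n$. This is again a rational function field over $k$, and we use it in place of $K$.
\end{proof}

\begin{lemma}\label{L:outside}
If $X$ has a $k$-point $P$ outside $R$, then $X$ contains a rational curve.
\end{lemma}

\begin{proof}
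Suppose that it contains none, and write $X$ as in \eqref{E:normal}. Then $g_3=0$, as otherwise $w=0$, $x=-g_4/g_3$ is a rational curve. Hence $g_4$ is squarefree by Lemma~\ref{L:normal}(2). By Lemma~\ref{L:lines}, the curve $C_L$ is smooth for every line $L$ over $k$ through $\pi(P)$. So for every nonzero $(y_0,z_0)\in k^2$, the affine curve
\begin{equation}\label{E:fibre}
w^2+\bigl(x^2+xf_1(y_0,z_0)+f_2(y_0,z_0)\bigr)w=g_4(y_0,z_0)
\end{equation}
is smooth. In characteristic $2$ this is already a contradiction: if we choose $(y_0,z_0)$ to be a zero of $f_1$, then \eqref{E:fibre} is singular where $x^2=f_2(y_0,z_0)$.

In odd characteristic, shift $x$ so that $f_1=0$, and set $\Delta=f_2^2+4g_4$. The curve $B$ is given by $x^4+2f_2x^2+\Delta=0$ and is smooth, so $\Delta$ is squarefree. The curve above the line $x=0$ is therefore smooth of genus $1$, and it has a $k$-point $(0:y_0:z_0:d)$. With $a=f_2(y_0,z_0)$ we have $g_4(y_0,z_0)=d^2+ad$. Smoothness of \eqref{E:fibre} gives $d\neq0$ and $2d+a\neq0$. Consider the surface
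\[
Y\colon\quad dv^2=G(u,y,z),\qquad G=g_4-df_2u^2-d^2u^4 .
\]
We have
\[
\partial G/\partial u=-2du(f_2+2du^2)\qquad\text{and}\qquad 4G=\Delta-(f_2+2du^2)^2 .
\]
So a singular point of the quartic $G=0$ would satisfy $u=0$ or $f_2+2du^2=0$, and would give a multiple root of $g_4$ or of $\Delta$, respectively. Hence $Y$ is a del Pezzo surface of degree $2$.

The formulas $x=v/u$ and $w=du^2$ define a rational map $Y\dashrightarrow X$. It is a morphism with finite fibres away from the two points with $y=z=0$ and the curve $u=0$, which is smooth of genus $1$. It follows that $Y$ contains no rational curve either. However,
\[
G(u,y_0,z_0)=d(1-u^2)(du^2+d+a)
\]
has simple roots at $u=\pm1$. Thus $(1:y_0:z_0)$ and $(-1:y_0:z_0)$ are $k$-points of the branch curve of $Y$, and the tangent at the first does not pass through the second. This tangent is a bitangent by Lemmas~\ref{L:normal}(1) and~\ref{L:lines}. Now Theorem~\ref{T:bitangent} gives a rational curve on $Y$, a contradiction.
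\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma~\ref{L:curve}, it is enough to show that $X$ contains a rational curve. Suppose that it does not. We will find a line $L$ over $k$ that misses $B(k)$ and for which $C_L$ is smooth. Then $C_L$ has a $k$-point, which lies outside $R$, and this contradicts Lemma~\ref{L:outside}.

Assume first that the characteristic is odd. The set $X(k)$ is nonempty and lies in $R$ by Lemma~\ref{L:outside}, so $B(k)\neq\emptyset$. By Theorem~\ref{T:bitangent}, every bitangent over $k$ contains all of $B(k)$. The tangent at a point of $B(k)$ is such a bitangent, by Lemmas~\ref{L:normal}(1) and~\ref{L:lines}, so $B(k)$ has at most two points. Choose a line $L$ over $k$ that misses them. It is not a bitangent, so $C_L$ is smooth by Lemma~\ref{L:lines}.

Now assume that the characteristic is $2$. If a geometric component of the conic $B$ were defined over $k$, it could be parametrised by polynomials $x(s),y(s),z(s)$. As $g(x(s^2),y(s^2),z(s^2))$ is a square in $k[s]$, we would get a rational curve on $X$. So $B$ consists of two distinct lines $\Lambda$ and $\Lambda'$, defined over the quadratic extension $k'$ of $k$ and conjugate to each other. Their intersection $Q$ is the only point of $B(k)$.

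In coordinates $u,v$ on $\Lambda$, the curve $C_\Lambda$ has an equation $w^2=\sum a_iu^iv^{4-i}$. All partial derivatives of this equation are multiples of $a_3u^2+a_1v^2$, which is a square over $k'$. Hence $C_\Lambda$ is singular at some $S\in R(k')$. This means that $T_S=\Lambda$, and so $T_{S'}=\Lambda'$ for the conjugate point $S'$. In particular $S\neq S'$, so neither point lies above $Q$. The line $L$ through $\pi(S)$ and $\pi(S')$ is defined over $k$, meets $B$ only in these two points, and differs from $T_S$ and $T_{S'}$. Therefore it misses $B(k)$, and $C_L$ is smooth.
\end{proof}

\section{Proof of the second main theorem}\label{S:second}

The proof rests on Brahmagupta's identity
\begin{equation}\label{E:norm}
(\mu\xi+c\alpha v)^2-c(\alpha\xi+\mu v)^2=(\mu^2-c\alpha^2)(\xi^2-cv^2).
\end{equation}
We bring the equation of $X$ to the affine form $w^2-cq^2=xh$ and match it with \eqref{E:norm} term by term.

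\begin{proof}[Proof of Theorem \ref{T:bitangent}]
Write $X$ as $w^2=g$ and fix a nonsquare $c\in k$. Let $L$ be the tangent to $B$ at $Q$, and let $M$ be the given bitangent. By Lemmas~\ref{L:normal}(1) and~\ref{L:lines}, we may assume that $L$ is a bitangent too, and that both $C_L$ and $C_M$ have conjugate components. On each of the two lines, $g$ is then $c$ times the square of a quadratic form over $k$.

Choose coordinates in which $Q=(1:0:0)$, the line $L$ is $z=0$, and $M$ is $x=0$. After a change of sign, the two quadratic forms have the same coefficient of $y^2$, so they are restrictions of one form $q\in k[x,y,z]$. Hence $X$ is given by
\begin{equation}\label{E:two}
w^2-cq^2=xzh
\end{equation}
for some quadratic form $h$. We have $q(Q)=0$ because $Q\in B$. The forms $q$ and $h$ have no common zero on $L$, since $B$ would be singular there.

We first arrange that $h$ has no zero in $L(k)$. The map $h/q\colon L\to\PP^1$ has degree $2$ and is ramified at only two points, while $L(k)$ has at least four. The fibre through an unramified $k$-point contains a second $k$-point. So the map $L(k)\to\PP^1(k)$ is not injective, and hence not surjective. It takes the value $\infty$ at $Q$, so it omits a value $-2c\lambda$ with $\lambda\in k$. Replace
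\[
q\ \text{ by }\ q-\lambda xz\qquad\text{and}\qquad h\ \text{ by }\ h+2c\lambda q-c\lambda^2xz .
\]
This preserves \eqref{E:two} and the condition $q(Q)=0$, and now $h$ has no zero in $L(k)$. Rescaling $z$ and $h$, we may also assume that the coefficient of $x^2$ in $h$ is $1$.

On the chart $z=1$, write
\[
h=(x+b)^2-D,\qquad q=\alpha(x+b)+\beta,
\]
with $b,D,\alpha,\beta\in k[y]$ and $\deg D\le2$. As $h$ has no zero in $L(k)$, the coefficient of $y^2$ in $D$ is a nonsquare. Thus $D=c\bigl((a_1y+a_0)^2+e\bigr)$ with $a_0,a_1,e\in k$ and $a_1\neq0$. Define $y,v\in k(s)$ by
\[
a_1y+a_0=\tfrac12(s-e/s),\qquad v=\tfrac12(s+e/s).
\]
Then $y$ is nonconstant, $v\neq0$, and $D=cv^2$. Now define, in this order, the elements
\[
\mu=\beta/v,\qquad x=\mu^2-c\alpha^2,\qquad \xi=x+b,\qquad w=\mu\xi+c\alpha v
\]
of $k(s)$. We have $q=\alpha\xi+\mu v$ and $h=\xi^2-cv^2$, so \eqref{E:norm} says that $w^2-cq^2=xh$. Therefore $s\mapsto(x:y:1:w)$ defines a nonconstant morphism $\PP^1\to X$ over $k$.
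\end{proof}

\begin{remark}
The formula comes from the group law on the curves above the lines through $Q$, with the point above $Q$ as origin. The curve $h=0$, $w=\sqrt c\,q$ meets such a curve in the two points $U_\pm$ with $x+b=\pm\sqrt c\,v$. Changing the sign of $\sqrt c$ sends $U_\pm$ to $-U_\mp$, so it fixes $U_+-U_-$. Up to sign, this difference is the point constructed above. Base change along a rational bisection is a familiar source of points on elliptic surfaces; see for instance \cite{KM17, LS19, Shr26}.
\end{remark}

\begin{remark}
The three surfaces left open in \cite{STVA14} visibly satisfy the hypothesis of Theorem~\ref{T:bitangent}. Two of them are
\[
-w^2=(x^2+y^2)^2+yz(y^2-z^2)\qquad\text{and}\qquad -w^2=x^4+yz(y^2-z^2)
\]
over $\FF_3$, where one can take $Q=(0:0:1)$ and the bitangent $z=0$. The third is $\gamma w^2=x^4+y^4+z^4$ over $\FF_9$, with $\gamma$ a nonsquare. As $\gamma^4=-1$, one can take $Q=(0:-\gamma:1)$ and the bitangent $y=\gamma z$.

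In the coordinates of the proof, and with $D,\alpha,\beta$ homogenised, the image in $\PP^2$ of our rational curve lies on the quartic $xzD=c(\beta^2-\alpha^2D)$, which has a triple point at $Q$. The plane curves found in \cite{FvL16} for the two surfaces over $\FF_3$ are likewise quartics with a triple point on $B$.
\end{remark}

\end{document}
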